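# Indexed languages determine exactly the morphic words: a short extremal proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that an infinite word is morphic if and only if some infinite set of its prefixes is an indexed language. His proof goes through a pumping lemma with marked positions. We give a direct proof that uses one extremal choice of derivation tree and one application of the pigeonhole principle. It also gives Smith's stronger theorem that every infinite indexed language has an infinite CD0L subset.

## 1. Introduction

All alphabets are finite, and $\varepsilon$ is the empty word. A language *determines* an infinite word $\alpha$ if it is infinite and consists of prefixes of $\alpha$.

A morphism is *nonerasing* if it maps no letter to $\varepsilon$, and it is a *coding* if it maps letters to letters. A morphism $h:Q^*\to Q^*$ is *prolongable* on a letter $a$ if $h(a)=ar$ and the lengths $|h^k(a)|$ are unbounded. We then put
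$$h^\omega(a)=a\,r\,h(r)\,h^2(r)\cdots.$$
The words $e(h^\omega(a))$ with $e$ a coding are *morphic*. The languages $\{e(h^k(s)):k\ge0\}$ with $e$ a coding, $h$ a morphism and $s$ a word are the *CD0L languages*.

We reprove two theorems of Smith [11].

**Theorem 1.** *An infinite word is determined by an indexed language if and only if it is morphic.*

**Theorem 2.** *Every infinite indexed language has an infinite CD0L subset.*

### Previous work

Book [4] showed that context-free languages determine only ultimately periodic words. Smith proved Theorem 1 first for ET0L languages [10] and then for indexed languages [11]. The latter proof, as given in the full arXiv version, has three stages.

1. Three lemmas on paths in marked derivation trees show that a path with more than $(|N|3^{|N|})^{|N|^2 3^{|N|}+1}$ branch nodes contains four suitably matched nodes. Here $N$ is the set of nonterminals.
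2. These nodes give a pumping lemma with marked positions and a two-level factorization, generalizing Rabkin's lemma for ET0L [9]. A further lemma shows that pumping produces infinitely many words.
3. Two theorems on L systems imported from [10] complete the proof.

I know of no other proof. Smith reports that he could not obtain the result from the lemmas of Hayashi [6] or Gilman [5]. Later related work treats pumping at higher orders [3] and downward closures and pumping thresholds [8].

### What is new

The new contribution is the proof of Proposition 3, which replaces stages 1 and 2. A pumping lemma has to handle every long word, but Theorems 1 and 2 need only one well-chosen derivation. We choose an optimal derivation tree subject to a bound on stack height. In this tree, equal labels have equal subtrees, which supplies the morphisms. The tree also has no removable part, which forces growth.

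The proof needs no marked positions, no counting of branch nodes and no length threshold. Stage 3 is replaced by two short lemmas, proved in full using standard techniques for morphisms (compare [2, Chapter 7] and [10]). We cite only two classical facts.

* **Removal of empty productions** ([1, Theorem 4.5]; see also [5, Section 3]). If $L$ is indexed, then $L\setminus\{\varepsilon\}$ has an indexed grammar with no empty right-hand side.
* **Context-free pumping** [7]. Every infinite context-free language contains a set $\{pu^kzv^kq:k\ge0\}$ with $uv\ne\varepsilon$.

Sections 2–4 contain the whole proof. The appendix, which is not needed for Theorems 1 and 2, gives a short proof of Smith's pumping lemma itself.

## 2. Grammars and cones

An *indexed grammar* has disjoint finite sets $N$ of nonterminals, $T$ of terminals and $F$ of stack symbols, and a start symbol $S\in N$. Put $V=N\cup T$. For $s\in V^*$ and a stack $x\in F^*$, with its top on the left, let $s[x]$ be $s$ with $x$ attached to every nonterminal. Terminals carry no stack, and we write $s$ for $s[\varepsilon]$.

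There are finitely many productions, of three kinds, where $A,B\in N$, $f\in F$ and $r\in V^*$:

| Production | Rewriting step |
|---|---|
| $A\to r$ | $A[x]\Rightarrow r[x]$ |
| $A\to Bf$ (push) | $A[x]\Rightarrow B[fx]$ |
| $Af\to r$ (pop) | $A[fx]\Rightarrow r[x]$ |

The language generated is $\{w\in T^*:S\Rightarrow^*w\}$. A derivation remains valid if the same word is added at the bottom of all its stacks. We use this freely.

In a *derivation tree*, each node has a label $c[x]$ with $c\in V$, and we call $c$ its *letter*. Each nonterminal node applies a production, and its children are the resulting symbols. The *yield* of a node is the word spelled by the terminal leaves of its subtree.

The following notion is essentially Smith's "scope". Similar subtrees appear in [5, 6].

Let $b$ be a node labelled $A[x]$, with $A\in N$. Follow each branch downward, starting at $b$ itself, and stop at the first node that either is a terminal, or has stack $x$ and applies a pop. The stopping nodes are the *exits* of $b$. The nodes visited, including the exits, form the *cone* of $b$. Let $z_b\in V^*$ be the word spelled by the letters of the exits, from left to right.

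Every stack in the cone ends in $x$. Deleting this suffix turns the cone into a derivation $A\Rightarrow^*z_b$.

**Cones are nested.** Let $t$ be a nonterminal node in the cone of $b$, with stack $yx$. An exit of $b$ that lies in the cone of $t$ is also an exit of $t$. Indeed, either it is a terminal, or its stack $x$ ends in $yx$, which forces $y=\varepsilon$. So the cone of $t$ is contained in the cone of $b$.

Suppose that $t$ also has letter $A$, and write $z_t=c_1\cdots c_m$. Let $u$ and $v$ be spelled by the exits of $b$ to the left and right of $t$. Let $r_i$ be spelled by the exits of $b$ at or below the $i$th exit of $t$. Cutting the cone of $b$ at $t$ and at the exits of $t$ gives
$$
A\Rightarrow^*u\,A[y]\,v,\qquad A\Rightarrow^*z_t,\qquad c_i[y]\Rightarrow^*r_i,\qquad z_b=u\,r_1\cdots r_m\,v. \tag{1}
$$
If the root is labelled $S$, and $p$ and $q$ are the parts of its yield to the left and right of $b$, then also
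$$
S\Rightarrow^*p\,A[x]\,q. \tag{2}
$$

## 3. The extremal argument

**Proposition 3.** *Let $L\subseteq T^*$ be an infinite indexed language. There are an alphabet $Q$, nonerasing morphisms $h:Q^*\to Q^*$ and $g:Q^*\to T^*$, and words $u,z_0,v\in Q^*$ and $p,q\in T^*$ such that the words defined by*
$$z_{k+1}=u\,h(z_k)\,v$$
*have strictly increasing lengths, and $p\,g(z_k)\,q\in L$ for all $k\ge0$.*

**Proof.** We may assume that $\varepsilon\notin L$. Fix a grammar for $L$ with no empty right-hand side.

Call a derivation tree an *$n$-tree* if all its stacks have height at most $n$. Let $L_n$ be the set of yields of $n$-trees with root $S$, so that $L=\bigcup_nL_n$. Each $L_n$ is context-free: take the labels $A[x]$ with $|x|\le n$ as nonterminals. If some $L_n$ is infinite, context-free pumping proves the proposition with $Q=T$ and $g=h=\mathrm{id}$. So assume that every $L_n$ is finite.

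For a word $z$, let $\rho(z)$ list its letters in order of first occurrence. For example, $\rho(babca)=bac$. Let $M$ be the number of pairs $(A,\rho(z))$ with $A\in N$ and $z\in V^*$. This number is finite. Since $L$ is infinite and $L_M$ is finite, we can fix $n$ such that $L_n$ contains a word longer than every word of $L_M$.

**Step 1: choose the best tree.** Order the productions arbitrarily. Among $n$-trees with the same root label, prefer

1. a longer yield;
2. in case of a tie, fewer applications of productions;
3. in case of a further tie, a lexicographically smaller list of productions, read in preorder.

This is a total order, because the root label and the list determine the tree. Replacing a subtree by a better one improves the whole tree, because the first two quantities are additive and the list of a subtree is a contiguous part of the whole list.

Since $L_n$ is finite and nonempty, there is a best $n$-tree $D$ with root $S$. It has the following property.

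> $(*)$ Nodes of $D$ with equal labels have equal subtrees.

Otherwise we could replace the worse of the two subtrees by a copy of the better one.

**Step 2: find two similar cones.** By the choice of $n$, the yield of $D$ is not in $L_M$. So some node has a stack of height greater than $M$. On the path from the root to that node, let $b_i$ be the last node with stack height $i$, for $0\le i\le M$. The node $b_i$ applies a push, and all later nodes on this path have higher stacks. Hence $b_j$ lies in the cone of $b_i$ whenever $i<j$.

By the pigeonhole principle, two of these $M+1$ nodes, say $b$ above $t$, have the same letter $A$ and satisfy
$$\rho(z_b)=\rho(z_t).$$
Use the notation of (1) and (2), and let $Q$ be the common set of letters of $z_b$ and $z_t$.

**Step 3: read off the morphisms.** Exits of $t$ with the same letter have the same label, and hence the same subtree by $(*)$. So $r_i$ depends only on $c_i$, and $h(c_i)=r_i$ defines a morphism $h:Q^*\to Q^*$. For $c\in Q$, let $g(c)$ be the yield of an exit of $b$ with letter $c$. Both morphisms are nonerasing, because every branch of $D$ ends in a terminal. For all $c\in Q$,
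$$c[y]\Rightarrow^*h(c),\qquad c[x]\Rightarrow^*g(c).$$

Put $z_0=z_t$. By (1), $z_1=z_b$ and $A\Rightarrow^*z_0$. If $A\Rightarrow^*z_k$, then
$$A\Rightarrow^*u\,A[y]\,v\Rightarrow^*u\,z_k[y]\,v\Rightarrow^*u\,h(z_k)\,v=z_{k+1}.$$
So $A\Rightarrow^*z_k$ for every $k$, and
$$S\Rightarrow^*p\,A[x]\,q\Rightarrow^*p\,z_k[x]\,q\Rightarrow^*p\,g(z_k)\,q.$$

**Step 4: the words grow.** First, $z_1\ne z_0$. Otherwise the cones of $b$ and $t$ would both give derivations $A\Rightarrow^*z_0$. We could then replace the cone of $b$ by the strictly smaller cone of $t$, changing the stack suffix $yx$ to $x$ and keeping the subtrees at the exits of $b$. The result would be an $n$-tree with the same yield and fewer applications of productions, contrary to the choice of $D$.

Next suppose that $uv=\varepsilon$ and that $h$ is a coding. Then $z_1=h(z_0)$ contains every letter of $Q$, so $h$ permutes $Q$. Therefore
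$$h(\rho(z_0))=\rho(h(z_0))=\rho(z_1)=\rho(z_0).$$
Thus $h$ is the identity and $z_1=z_0$, a contradiction.

So $uv\neq\varepsilon$, or $|h(c)|\ge2$ for some $c\in Q$. The set of letters of $z_{k+1}$ depends only on the set of letters of $z_k$. This set is $Q$ for both $z_0$ and $z_1$, hence for every $z_k$. Since $h$ is nonerasing, it follows that $|z_{k+1}|>|z_k|$ for all $k$. ∎

**Remark.** Property $(*)$ is what lets us deduce unbounded growth from a single step. For comparison, the nondeterministic substitution $a\mapsto a\text{ or }b$, $b\mapsto cc$, $c\mapsto c$ can turn $aabc$ into the longer word $abccc$, which has the same value of $\rho$. Yet iterating it produces only finitely many words.

## 4. Proofs of the theorems

**Lemma 4.** *Let $h:Q^*\to Q^*$ and $g:Q^*\to T^*$ be morphisms, with $g$ nonerasing. For every $s\in Q^*$, the language $\{g(h^k(s)):k\ge0\}$ is CD0L. If $h$ is prolongable on $a$, then $g(h^\omega(a))$ is morphic.*

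**Proof.** For each $c\in Q$, take new letters $c_1,\dots,c_{|g(c)|}$ and let $\gamma(c)$ be their product in this order. Let $e(c_i)$ be the $i$th letter of $g(c)$. Put $\bar h(c_1)=\gamma(h(c))$, and $\bar h(c_i)=\varepsilon$ for $i>1$. Then $e\gamma=g$ and $\bar h\gamma=\gamma h$, so
$$g(h^k(s))=e(\bar h^k(\gamma(s))).$$
This proves the first claim. For the second, $\bar h^k(a_1)=\gamma(h^k(a))$ for $k\ge1$. Hence $\bar h$ is prolongable on $a_1$, and $g(h^\omega(a))=e(\bar h^\omega(a_1))$. ∎

**Lemma 5.** *If $g$ and $h$ are nonerasing and $\{g(h^k(s)):k\ge0\}$ determines $\alpha$, then $\alpha$ is morphic.*

**Proof.** Call a word *bounded* if its orbit under $h$ is finite. A word is bounded exactly when all its letters are. Each $h^k(s)$ is unbounded, so it has a first unbounded letter $a_k$. Moreover, $a_{k+j}$ is the first unbounded letter of $h^j(a_k)$.

The sequence $(a_k)$ is therefore ultimately periodic. So is $(h^k(c))_k$ for each bounded letter $c$. Let $m\ge1$ be a common multiple of the periods that exceeds all the preperiods. Put $H=h^m$, $G=gH$ and $a=a_m=a_{2m}$. Then $GH$ and $G$ agree on bounded words, and
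$$H(s)=x\,a\,x',\qquad H(a)=y\,a\,y'$$
with $x$ and $y$ bounded. For every $k\ge1$, the prefix $G(H^{k+1}(s))$ of $\alpha$ thus begins with
$$G\bigl(H^k(x)H^k(a)\bigr)=G\bigl(x\,y^k\,a\,y'\,H(y')\cdots H^{k-1}(y')\bigr).$$

If $y\ne\varepsilon$, then $\alpha=G(xyyy\cdots)$, and we put $(w,r)=(xy,y)$. If $y=\varepsilon$, then $y'\neq\varepsilon$ because $a$ is unbounded, and we put $(w,r)=(xa,y')$. In both cases $w$ and $r$ are nonempty and
$$\alpha=G\bigl(w\,r\,H(r)\,H^2(r)\cdots\bigr).$$
Add a letter $\#$ with $H(\#)=\#r$ and $G(\#)=G(w)$. Then $\alpha=G(H^\omega(\#))$, which is morphic by Lemma 4. ∎

**Proof of Theorem 2.** Apply Proposition 3 to the language $L$. Add two letters $\triangleright$ and $\triangleleft$, with
$$h(\triangleright)=\triangleright u,\qquad h(\triangleleft)=v\triangleleft,\qquad g(\triangleright)=p,\qquad g(\triangleleft)=q,$$
and put $s=\triangleright z_0\triangleleft$. Omit $\triangleright$ altogether if $p=u=\varepsilon$, and omit $\triangleleft$ if $q=v=\varepsilon$. Then $h$ and $g'=gh$ are nonerasing, and $g'(h^k(s))=p\,g(z_{k+1})\,q$. So
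$$L'=\{g'(h^k(s)):k\ge0\}$$
is an infinite subset of $L$. It is CD0L by Lemma 4. ∎

**Proof of Theorem 1.** If an indexed language $L$ determines $\alpha$, then so does the subset $L'$ just constructed. By Lemma 5, $\alpha$ is morphic.

Conversely, let $\alpha=e(h^\omega(a))$ with $h:Q^*\to Q^*$. Rename the letters of $Q$ so that none is a terminal. Take nonterminals $Q\cup\{S,R\}$, stack symbols $f$ and $\bot$, and productions
$$S\to R\bot,\qquad R\to Rf,\qquad R\to a,\qquad cf\to h(c),\qquad c\bot\to e(c)\qquad(c\in Q).$$
The first three productions generate the labels $a[f^k\bot]$. The only terminal word derivable from $a[f^k\bot]$ is $e(h^k(a))$. So the grammar generates $\{e(h^k(a)):k\ge0\}$, which determines $\alpha$. ∎

## Appendix. The pumping lemma with marked positions

Cones also give a short proof of Smith's pumping lemma. The factorization below is his, and the types are a variant of his. A halving argument replaces his three lemmas on paths.

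**Theorem 6** (Smith [11]). *For every indexed language $L$ there is an $l$ with the following property. Every $w\in L$ with at least $l$ marked positions has a factorization into blocks $w=W_1\cdots W_n$, a factorization of each block into pieces $W_i=W_{i1}\cdots W_{in_i}$, and a map $\phi$ from the pairs $(i,j)$ to $\{1,\dots,n\}$, such that:*

**(a)** *$W_1^{(k)}\cdots W_n^{(k)}\in L$ for all $k\ge0$, where the iterates are defined by*
$$W_{ij}^{(0)}=W_{ij},\qquad W_i^{(k)}=W_{i1}^{(k)}\cdots W_{in_i}^{(k)},\qquad W_{ij}^{(k+1)}=W_{\phi(i,j)}^{(k)};$$

**(b)** *if $W_{ij}$ contains a marked position, then so does $W_{\phi(i,j)}$;*

**(c)** *for some $(i,j)$ with $\phi(i,j)=i$, the block $W_i$ has a marked position outside $W_{ij}$.*

**Proof.** Take any grammar for $L$, and let $d\ge2$ bound the lengths of its right-hand sides. Put $K=|V|^24^{|V|}$ and $l=d^{2^K}$. In a derivation tree of $w$, call a node *marked* if its yield contains a marked position.

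Walk from the root to a leaf, always entering a child whose yield has the most marked positions. A *fork* is a node of this path with a marked child off the path. The number of marked positions drops only at forks, and by a factor of at most $d$. So there are at least $2^K$ forks.

For a node $b$ on the path, let $b^*$ be its exit on the path, with $b^*=b$ for the final leaf. Let $\nu(b)$ be one plus the number of forks in the half-open segment $[b,b^*)$.

**Halving claim.** If $\nu(b)>1$, then some later node $t$ of the path lies in the cone of $b$ and satisfies $\nu(b)/2\le\nu(t)\le\nu(b)$.

The upper bound follows from the nesting of cones. Let $t_1$ be the successor of $b$ on the path. If $t_1^*=b^*$, then $\nu(b)\le\nu(t_1)+1\le2\nu(t_1)$, so $t_1$ works. Otherwise $b$ applies a push, and $t_1^*$ pops the pushed symbol. The successor $t_2$ of $t_1^*$ is then a terminal or has the same stack as $b$, so $t_2^*=b^*$. A push is not a fork, so $\nu(b)\le\nu(t_1)+\nu(t_2)$. One of $t_1,t_2$ works, which proves the claim.

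Apply the claim repeatedly, starting at the root, where $\nu>2^K$. This gives nested cones along which $\nu$ takes more than $K$ distinct values greater than $1$. Let the *type* of such a node $b$ consist of its letter, the letter of $b^*$, the set of letters of its exits, and the set of letters of its marked exits. There are at most $K$ types. So there are $b$ and $t$ of the same type, with $t$ in the cone of $b$ and $\nu(t)<\nu(b)$. Hence
$$\text{there is a fork in }[b,t)\text{ or in }[t^*,b^*). \tag{3}$$

Use the notation of (1) and (2). The blocks, in order, are $p$, the part $X$ of the yield of $b$ to the left of $t$, the yields of the exits of $t$, the part $Y$ of the yield of $b$ to the right of $t$, and $q$.

The blocks $p$ and $q$ are single pieces, mapped to their own blocks. Cut the other blocks into the yields of the exits of $b$. Map the piece of an exit of $b$ to the block of an exit of $t$ with the same letter, choosing a marked exit if possible. In particular, map the piece of $b^*$ to the block of $t^*$. Equality of types makes this possible and gives (b). Finally, add an empty piece at the start of $X$, at the end of $Y$, and in any block that still has no piece. Map each added piece to its own block.

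For (c), use (3). In the first case $X$ or $Y$ contains a marked position, and its added empty piece works. In the second case the piece of $b^*$ works.

For (a), consider two statements:

* the $k$th iterate of the piece of an exit of $b$ with letter $c$ is derivable from $c[y^kx]$;
* the $k$th iterate of the block of an exit of $t$ with letter $c$ is derivable from $c[y^{k+1}x]$.

The first holds for $k=0$. The first for $k$ implies the second for $k$, since $c_i[y]\Rightarrow^*r_i$. The second for $k$ implies the first for $k+1$, by the choice of $\phi$. So both hold for all $k$.

Because of its added empty piece, $X^{(k+1)}$ is $X^{(k)}$ followed by the $(k+1)$st iterates of the other pieces of $X$. Hence $X^{(k)}$ is derivable from $u[x]\cdots u[y^kx]$. Symmetrically, $Y^{(k)}$ is derivable from $v[y^kx]\cdots v[x]$. By (1) and (2),
$$S\Rightarrow^*p\;u[x]\cdots u[y^kx]\;z_t[y^{k+1}x]\;v[y^kx]\cdots v[x]\;q,$$
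and (a) follows. ∎

## References

1. A. V. Aho, Indexed grammars—an extension of context-free grammars, *J. ACM* 15 (1968), 647–671.
2. J.-P. Allouche and J. Shallit, *Automatic Sequences: Theory, Applications, Generalizations*, Cambridge University Press, 2003.
3. K. Asada and N. Kobayashi, Pumping lemma for higher-order languages, *ICALP 2017*, LIPIcs 80, 97:1–97:14.
4. R. V. Book, On languages with a certain prefix property, *Math. Systems Theory* 10 (1977), 229–237.
5. R. H. Gilman, A shrinking lemma for indexed languages, *Theoret. Comput. Sci.* 163 (1996), 277–281.
6. T. Hayashi, On derivation trees of indexed grammars: an extension of the uvwxy-theorem, *Publ. RIMS Kyoto Univ.* 9 (1973), 61–92.
7. J. E. Hopcroft and J. D. Ullman, *Introduction to Automata Theory, Languages, and Computation*, Addison-Wesley, 1979.
8. R. Mandel, C. Mascle and G. Zetzsche, The complexity of downward closures of indexed languages, *LICS 2026*; arXiv:2601.19466.
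9. M. Rabkin, Ogden's lemma for ET0L languages, *LATA 2012*.
10. T. Smith, On infinite words determined by L systems, *WORDS 2013*.
11. T. Smith, On infinite words determined by indexed languages, *MFCS 2014*; full version arXiv:1406.3373. Journal version: A new pumping lemma for indexed languages, with an application to infinite words, *Inform. and Comput.* 252 (2017).
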